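\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\ISE}{{\rm ISE}}
\newcommand{\MISE}{{\rm MISE}}
\newcommand{\bias}{{\rm bias}}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hh}{\hat h}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Optimal bandwidth selection for kernel intensity \\
estimators without a point process model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
We determine when the bandwidth of a kernel intensity estimator can be chosen
optimally from a single point pattern if nothing is known about the interaction
between the points. Under a generic condition at the boundary of the window,
this is possible precisely when the H\"older exponent of the intensity function
exceeds $1/2$ (local or no edge correction) or $3/2$ (global edge correction).
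Above the threshold, an explicit selector matches the best bandwidth
asymptotically, with leading constant one and with no assumption of independence,
mixing or stationarity. The proof rests on an oracle inequality that holds
pattern by pattern. At the threshold, no estimator stays within a prescribed
factor of the best bandwidth for both Poisson and Cox processes.

\section{Introduction}

Maps of trees, epicentres or disease cases are commonly explored through a kernel
estimate of the intensity function. Its quality is decided by the bandwidth,
which is harder to choose than in density estimation. Usually only one pattern
is available, and its points interact in an unknown way. A group of nearby points
may mark a peak of the intensity, which should be kept, or a chance cluster,
which should be smoothed away. This ambiguity goes back to Bartlett \cite{Bart64}.

The classical selectors resolve it by postulating a model \cite{Digg85,Load99}.
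Cronie and Van Lieshout \cite{CvL}, who record the opinion that the selection
problem cannot be solved, proposed a selector that needs no model and supported it
by simulations. Their work leaves the basic question open. Can a selector that
knows nothing about the interaction do as well as the best bandwidth?

For independent data, Stone \cite{Ston84} proved that cross-validation does so
without any smoothness assumption. We show that the roles of the two assumptions
can be exchanged. Given a small amount of smoothness, independence can be
abandoned, and no weak dependence condition has to take its place. For example,
take the estimator used in the simulations of \cite{CvL}, a Gaussian kernel with
local edge correction, and a strictly positive intensity function with H\"older
exponent above $1/2$. Then the integrated squared error of our selector $\hh$
satisfies
\[
\ISE(\hh) \Big/ \inf_{0<h\le h_0} \ISE(h) \to 1 \quad\text{in probability},
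\]
for some fixed $h_0>0$, along {\em every\/} sequence of point processes for which
the best bandwidth achieves some polynomial rate of convergence. If a bound on
the roughness of the intensity function is known, mere consistency of the best
bandwidth is enough. We also show that the exponent $1/2$ is the exact limit of
what any method can do.

Section~\ref{S:prelim} fixes the notation and describes the bias.
Section~\ref{S:band} reviews earlier work and gives the negative result. The new
selector and its optimality are the subject of Section~\ref{S:new}.
Section~\ref{S:examples} treats the standard model classes, and
Section~\ref{S:disc} discusses what remains to be done. Proofs are collected in
the appendices.

\section{Preliminaries}
\label{S:prelim}

\subsection{The window and the intensity function}

The window $W\subset\R^d$, $d\ge1$, is a non-empty bounded open set with
Lipschitz boundary, for instance a convex set or a simple polygon. Write $\ell$
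for Lebesgue measure, $\rho(x)$ for the distance from $x$ to $\partial W$, and
$W_a=\{x\in W:\rho(x)\ge a\}$. The letters $c,C$ denote positive constants that
may change from line to line.

We use the following standard properties of such windows. There is a $c_0>0$ such
that, for $z\in\partial W$ and $0<r\le1$, the ball $B(z,r)$ contains a ball of
radius $c_0r$ inside $W$ and another outside $W$. The surface measure of
$\partial W\cap B(z,r)$ lies between $cr^{d-1}$ and $Cr^{d-1}$, and
$\ell(W\setminus W_r)\le Cr$. At almost every boundary point there is a tangent
plane, with inner unit normal $\nu$.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of
$L^2(W)$. The norm $\|f\|_s$ of the Sobolev space $H^s(W)$ is given by
\[
\|f\|_s^2=\min_{\bar f}\int_{\R^d}(1+|\xi|^2)^s\,|{\cal F}\bar f(\xi)|^2\,d\xi ,
\]
where $\bar f$ runs through the extensions of $f$ to $\R^d$ and ${\cal F}$ is the
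unitary Fourier transform. The class $C^\beta$ consists of the restrictions to
$\overline W$ of compactly supported functions of H\"older smoothness $\beta$.
Thus $C^{3/2}$ means that the gradient has H\"older exponent $1/2$. Recall that
$C^\beta\subset H^s(W)$ for $s<\beta$.

A finite pattern $\Psi$ in $W$ is identified with its counting measure, and
$N=\Psi(W)$. For asymptotic statements, we fix a function $\lambda\ge0$ and let
$\Psi_n$, $n=1,2,\dots$, be point processes on $W$ with intensity functions
$n\lambda$. Nothing else is assumed about their laws, which may change
arbitrarily with $n$. This covers infill asymptotics and, after rescaling,
growing windows with a slowly varying trend.

\subsection{Kernel estimation}

Let $\kappa$ be the standard Gaussian density or a Beta kernel, that is, the
density proportional to $(1-|x|^2)^\gamma\,1\{|x|\le1\}$ for some $\gamma\ge0$.
Put $\kappa_h(x)=h^{-d}\kappa(x/h)$ and let $K_h$ denote convolution with
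$\kappa_h$ on $\R^d$. For a finite measure $\mu$ on $W$, or a density, set
\[
A_h\mu(x)=\int_W\frac{\kappa_h(x-y)}{w_h(x,y)}\,\mu(dy),\qquad x\in W .
\]
The kernel estimator is $\hl_h=A_h\Psi$. With $w_h(x)=\int_W\kappa_h(x-u)\,du$,
the factor $w_h(x,y)$ equals $1$ (no edge correction), $w_h(y)$ (local correction
\cite{Lies12}) or $w_h(x)$ (global correction \cite{Digg85}).

Let $h\le1$. The interior balls give $c\le w_h\le1$ on $W$, so that
\begin{equation}
\label{e:mass}
cN\le\int_W\hl_h(x)\,dx\le CN .
\end{equation}
Since $\kappa(x)\le Ce^{-|x|^2/2}$, we also have
$1-w_h(x)\le Ce^{-\rho(x)^2/(4h^2)}$. As $|\rho(x)-\rho(y)|\le|x-y|$, it follows
that all three corrections satisfy, for $x,y\in W$,
\begin{equation}
\label{e:edge}
\kappa_h(x-y)\,\bigl|w_h(x,y)^{-1}-1\bigr|\le
Ch^{-d}\exp\Bigl(-c\,\frac{|x-y|^2+\rho(x)^2+\rho(y)^2}{h^2}\Bigr).
\end{equation}

\subsection{Bias and variance}

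Let $\ISE_n(h)=\|A_h\Psi_n-n\lambda\|^2$ and $\bias_h=A_h\lambda-\lambda$. By the
Campbell formula,
\[
\MISE_n(h)=\E\,\ISE_n(h)=n^2\|\bias_h\|^2+\int_W{\rm Var}\,\hl_h(x)\,dx .
\]
As for densities with a jump or a kink \cite{ClinHart91}, most of the integrated
squared bias comes from a thin layer, here along $\partial W$. Its order is
described by
\[
q=\begin{cases}1/2&\text{for local or no edge correction,}\\
3/2&\text{for global edge correction.}\end{cases}
\]
We call $\lambda\in C^q$ {\em generic\/} if $\lambda$ (when $q=1/2$) or its normal
derivative $\partial_\nu\lambda$ (when $q=3/2$) is non-zero on a subset of
$\partial W$ of positive surface measure. Non-generic functions are taken up in
Section~\ref{S:interior}.

\begin{lemma}
\label{L:bias}
Let $\lambda\in C^q$ be generic. There are $h_0\in(0,1]$ and $c,C>0$, depending
only on $\lambda$, $W$ and $\kappa$, such that the following hold for
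$0<h\le h_0$.
\begin{itemize}
\item[(a)] $ch^{2q}\le\|\bias_h\|^2\le Ch$.
\item[(b)] For the Gaussian kernel with local or no edge correction,
$\|A_h\mu-\lambda\|^2\ge ch$ for every finite positive measure $\mu$ on $W$.
\end{itemize}
\end{lemma}

Our benchmark is the risk of an oracle who knows the law of $\Psi_n$,
\[
R_n=\inf_{0<h\le h_0}\MISE_n(h),\qquad r_n=R_n/n^2 .
\]
The oracle is {\em consistent\/} if $r_n\to0$, and has a {\em polynomial rate\/}
if $r_n=O(n^{-\alpha})$ for some $\alpha>0$. For a consistent oracle, the cut-off
$h_0$ affects $R_n$ asymptotically only if $\inf_{h\ge h_0}\|\bias_h\|=0$. This
happens, for instance, for constant $\lambda$ under local correction, when
$h\to\infty$.

\section{Bandwidth selection}
\label{S:band}

\subsection{Existing methods}

Likelihood cross-validation \cite{Load99} treats the pattern as a Poisson process.
Diggle's method \cite{Digg85} treats it as a stationary Cox process and aims at
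the random driving intensity rather than at its mean. Cronie and Van Lieshout
\cite{CvL} make $\sum_{x\in\Psi}1/\hl_h(x)$ as close as possible to $\ell(W)$.
Their idea has been extended to variable bandwidths \cite{Lies24} and combined
with cross-validation by thinning \cite{CMB24}.

Optimality theory has so far needed some form of independence or a structured
dependence. Stone's theorem was carried over to Poisson processes on the line by
Brooks and Marron \cite{BrooMarr91}. Van Lieshout \cite{Lies20} found the
pointwise optimal bandwidth for superpositions of independent copies of a
process, but it depends on the unknown intensity. Outside point process theory,
there are optimal selectors for mixing sequences \cite{HartVieu90}, and for
regression with stationary errors under conditions on the decay of correlations
\cite{DeBr18,HLP95}. We know of no earlier selector that is proved optimal for a
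single pattern with unspecified interaction.

\subsection{What no method can do}

Some smoothness is indispensable, even if one does not insist on kernel
estimators and even if $n$ is known.

\begin{theorem}
\label{T:no}
Let $\widetilde\lambda_n$ be any measurable maps from patterns to $L^2(W)$, and
let $M>0$. There exist a strictly positive, generic $\lambda\in C^q$ and Cox
processes $\Psi_n$ with intensity functions $n\lambda$, such that the oracle has a
polynomial rate and
\[
\Prob\bigl(\|\widetilde\lambda_n(\Psi_n)-n\lambda\|^2>MR_n\bigr)\ge1/3
\quad\text{for infinitely many } n .
\]
Moreover, either all $\Psi_n$ are Poisson processes, or $\lambda$ is infinitely
differentiable and the range of dependence of $\Psi_n$ tends to zero.
\end{theorem}

Since $C^q\subset C^\beta$ for $\beta\le q$, the theorem rules out every exponent
up to and including $q$. We show next that every larger exponent suffices.

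\section{A new approach}
\label{S:new}

We propose to choose the bandwidth for which the estimate comes closest to a
smooth function. Fix $L\ge2$ and define
\begin{equation}
\label{e:F}
F_L(h)=\min\bigl\{\|\hl_h-f\|^2:\ \|f\|_{q+1/L}\le LN\bigr\}+N^2h^{2q+1/L}.
\end{equation}
The minimum is over a compact convex subset of $L^2(W)$. If $N\ge1$, the map
$h\mapsto\hl_h$ is continuous into $L^2(W)$ and $\|\hl_h\|\to\infty$ as $h\to0$.
Hence $F_L$ has a smallest minimiser on $(0,1]$, which we call $\hh$. For the
empty pattern, put $\hh=1$. Neither $n$ nor $h_0$ is used.

The motivation is as follows. The error $\hl_h-n\lambda$ has a rough and a smooth
part. The rough part consists of the boundary layer and the fine-scale
fluctuations, and the first term of (\ref{e:F}) measures it. The smooth part
contains the large-scale clustering, which one pattern cannot separate from the
trend. However, that part is almost the same for all competitive bandwidths, so
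it does not affect their ranking. The second term of (\ref{e:F}) excludes the
large bandwidths for which this fails, and it is of smaller order than the squared
bias.

Comparing an estimate with a smoother function is familiar from smoothed
cross-validation \cite{HMP92}. Our proof also borrows from Goldenshluger and
Lepski \cite{GoldLeps11} the use of the identity $K_hK_k=K_kK_h$. Those methods
need a formula or a bound for the stochastic error, whereas (\ref{e:F}) needs
neither.

\subsection{Properties}

The central result contains no probability.

\begin{theorem}
\label{T:oracle}
There is a constant $C_0$, depending only on $W$ and $\kappa$, with the following
property. Let $\Psi$ be any non-empty finite pattern in $W$, let $L\ge2$, and let
$f$ satisfy $\|f\|_{q+1/L}\le LN$. For any $h\in(0,1]$, put
\[
\delta^2=N^{-2}\|\hl_h-f\|^2+h^{2q+1/L},\qquad
\varepsilon=C_0L\,\delta^{1/(60L)} .
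\]
If $\varepsilon\le1$, then
\[
\|\hl_{\hh}-f\|^2\le(1+\varepsilon)\bigl(\|\hl_h-f\|^2+N^2h^{2q+1/L}\bigr).
\]
\end{theorem}

Taking for $f$ the true intensity function and absorbing the last term by means
of Lemma~\ref{L:bias}, we obtain asymptotic optimality.

\begin{theorem}
\label{T:main}
Let $\lambda\in C^\beta$ be generic, where $\beta>q$, and let $\Psi_n$ be
arbitrary point processes with intensity functions $n\lambda$. Suppose that either
\begin{itemize}
\item[(i)] $L=2+\log\log(N+3)$ and the oracle has a polynomial rate, or
\item[(ii)] $L\ge L_0$ is fixed and the oracle is consistent, where $L_0$ depends
only on $\lambda$, $W$ and $\kappa$.
\end{itemize}
Let $h_n\le h_0$ be oracle bandwidths, that is, $\MISE_n(h_n)/R_n\to1$. Then the
following hold.
\begin{itemize}
\item[(a)] There are numbers $\varepsilon_n\to0$ and events $\Omega_n$ with
$\Prob(\Omega_n)\to1$ on which
\[
\ISE_n(\hh)\le(1+\varepsilon_n)\,\ISE_n(h_n)+\varepsilon_nR_n .
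\]
In particular, $\E[\ISE_n(\hh)\,1_{\Omega_n}]\le(1+o(1))R_n$.
\item[(b)] For the Gaussian kernel with local or no edge correction,
\[
\frac{\ISE_n(\hh)}{\inf_{0<h\le h_0}\ISE_n(h)}\to1\quad\text{in probability}.
\]
\item[(c)] In case (ii), $\E\,\ISE_n(\hh)=O(R_n)$. If moreover the variables
$\ISE_n(h_n)/R_n$ are uniformly integrable, then
$\E\,\ISE_n(\hh)\le(1+o(1))R_n$.
\end{itemize}
\end{theorem}

The selector in case (i) uses no knowledge of $\beta$, of $\lambda$ or of the
rate. By (a) and Markov's inequality, it satisfies
$\limsup_n\Prob(\ISE_n(\hh)>MR_n)\le1/M$. Theorem~\ref{T:no} says that on $C^q$
no estimator has this property for any $M>3$. Hence model-free optimal bandwidth
selection is possible for the generic functions in $C^\beta$ if and only if
$\beta>q$.

\subsection{Intensity functions without boundary bias}
\label{S:interior}

If $\lambda$ is not generic, for instance because it vanishes near $\partial W$,
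the bias may be dominated by the interior term proportional to
$h^2\Delta\lambda$. This term is smooth, so (\ref{e:F}) does not see it. The
Campbell formula can be used to make it visible.

Let $P$ be the orthogonal projection in $L^2(W)$ onto the polynomials of degree at
most $J$, with orthonormal basis $(e_j)$. Then
$P\Psi=\sum_je_j\sum_{x\in\Psi}e_j(x)$ is unbiased for the projection of the
intensity function. Let $h^*$ be the smallest minimiser on $(0,1]$ of
\[
\min\bigl\{\|\hl_h-P\Psi-(I-P)f\|^2:\ \|f\|_{2+1/L}\le LN\bigr\}+N^2h^4/L^2 .
\]

\begin{theorem}
\label{T:interior}
For every $L\ge2$ there are a degree $J$ and a number $\delta_L>0$, depending only
on $L$, $W$ and $\kappa$, with the following property. Let $\Psi$ be any non-empty
finite pattern in $W$, let $\|f\|_{2+1/L}\le LN$ and let $h\in(0,1]$. Then
\[
\|\hl_{h^*}-f\|\le\Bigl(1+\frac1L\Bigr)
\Bigl\{\|\hl_h-f\|+\frac{Nh^2}{L}+2\|P\Psi-Pf\|\Bigr\},
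\]
provided that the expression in braces is at most $\delta_LN$.
\end{theorem}

To interpret this, take $f=n\lambda$, where $\lambda\in C^\beta$, $\beta>2$ and
$\Delta\lambda\not\equiv0$. Taylor's formula gives $\|\bias_h\|\ge ch^2$ for small
$h$, so the second term is a fraction $O(1/L)$ of the root mean integrated squared
error when $N=O(n)$. The third term is the error in estimating finitely many fixed
integrals. For a Poisson process its mean square is $O(n)$, whereas the oracle
risk is at least of order $n^{2-4/(d+4)}$.

\section{Examples}
\label{S:examples}

Theorem~\ref{T:main}(a) and (b) restrict the processes only through $r_n$. If
$\Psi_n$ has a pair correlation function $g_n$, this restriction is easy to check.
Put
\[
I_n=\int_W\int_W\max\{g_n(x,y)-1,0\}\,dx\,dy .
\]
The weights in $\hl_h$ lie between $0$ and $Ch^{-d}$, so
${\rm Var}\,\hl_h(x)\le Ch^{-2d}(n+n^2I_n)$. If $I_n\to0$, then
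Lemma~\ref{L:bias}(a) gives
\[
r_n\le C(n^{-1}+I_n)^{1/(2d+1)} .
\]
Thus case (ii) applies when $I_n\to0$, and case (i) when $I_n=O(n^{-\alpha})$ for
some $\alpha>0$. Independent thinning leaves $g_n$ unchanged and may be used to
give any of the following models a trend.

\subsection{Poisson and determinantal point processes}

For Poisson processes $g_n=1$, and for determinantal processes with Hermitian
kernels $g_n\le1$. Hence $I_n=0$, and all such sequences are covered, whatever the
strength and range of the repulsion.

\subsection{Cox processes}

A Mat\'ern or Thomas cluster process with parent intensity $m_n$ has
$I_n\le\ell(W)/m_n$. So only the number of parents has to grow. The sizes and radii
of the clusters may vary with $n$ in any manner, and the radii may exceed the
optimal bandwidth.

For a log-Gaussian Cox process with covariance function $v(n^{1/d}(x-y))$, we have
$g_n(x,y)=\exp v(n^{1/d}(x-y))$. Case (ii) applies if $v$ vanishes at infinity.
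Case (i) applies if $v(z)=O(|z|^{-\alpha})$ for some $\alpha>0$, which includes
long-range dependence.

\section{Discussion}
\label{S:disc}

Trend and clustering cannot in general be separated in a single pattern. We have
shown that they need not be separated in order to choose a bandwidth, as long as
the intensity function is smoother than the order $q$ of the estimator's own bias.
When it is not, the ambiguity defeats every method. In particular, by
Theorem~\ref{T:no}, a selector that is optimal for all Poisson processes with
intensity in $C^q$ must fail for some Cox process with a smooth intensity.

Two limitations should be stated. First, the constants and exponents in
Theorem~\ref{T:oracle} are crude, and the bound says nothing useful at realistic
sample sizes. We have not carried out simulations. Evaluating (\ref{e:F}) is a
least squares problem with one quadratic constraint, but the radius of the
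constraint and the weight of the penalty would have to be calibrated in practice.

Secondly, the comparison with the best bandwidth for the observed pattern,
Theorem~\ref{T:main}(b), is proved only where Lemma~\ref{L:bias}(b) is available.
That bound can fail for other kernels: on an interval, the box kernel applied to
equally spaced points can reproduce a constant exactly. It would be of interest to
extend (b) to global edge correction, and to treat spatially varying bandwidths.

\section*{Appendix A: Proof of Lemma \ref{L:bias}}

(a) By (\ref{e:edge}) and the bound on $1-w_h$, we have
$|A_h1-1|\le Ce^{-c\rho^2/h^2}$. Since $\lambda\in C^{1/2}$, also
$|A_h\lambda-\lambda A_h1|\le Ch^{1/2}$. The upper bound follows, because
$\ell(W\setminus W_r)\le Cr$ implies
\begin{equation}
\label{e:layer}
\int_We^{-c\rho(x)^2/h^2}\,dx\le Ch .
\end{equation}

For the lower bound, let $\varphi$ be the one-dimensional marginal density of
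$\kappa$ and $\Phi$ its distribution function. Let $z\in\partial W$ have a tangent
plane. As $h\to0$, $1_W(z+hu)\to1\{u\cdot\nu>0\}$ whenever $u\cdot\nu\neq0$, and
hence $w_h(z+hu)\to\Phi(u\cdot\nu)$. Fix $u$ with $\theta=u\cdot\nu>0$. Dominated
convergence and the radial symmetry of $\kappa$ give, for no, local and global
correction respectively,
\begin{align*}
\bias_h(z+hu)&\to\lambda(z)\,\{\Phi(\theta)-1\},\\
\bias_h(z+hu)&\to\lambda(z)\Bigl\{\int_0^\infty
\frac{\varphi(\theta-y)}{\Phi(y)}\,dy-1\Bigr\},\\
h^{-1}\bias_h(z+hu)&\to\partial_\nu\lambda(z)\Bigl\{\frac1{\Phi(\theta)}
\int_{-\theta}^\infty y\varphi(y)\,dy\Bigr\}.
\end{align*}
The expressions in braces are continuous in $\theta$. At $\theta=0$ they equal
$-1/2$, $\log2-1$ and $2\int_0^\infty y\varphi(y)\,dy$, none of which is zero.
Writing $dz$ for surface measure, Fubini's theorem gives
\[
\int_{\partial W}\int_{|u|<1}1_W(z+hu)\,\bias_h(z+hu)^2\,du\,dz
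\le Ch^{-1}\|\bias_h\|^2 .
\]
As $\lambda$ is generic, Fatou's lemma now yields
$\liminf_{h\to0}h^{-2q}\|\bias_h\|^2>0$.

(b) We first claim that there is a $c_1>0$ such that
\begin{equation}
\label{e:hole}
\int_{B(0,c_0)}(K_1\mu(x)-1)^2\,dx\ge c_1
\end{equation}
for every finite positive measure $\mu$ on $\R^d$ that vanishes on some open ball
of radius $c_0$ contained in $B(0,2)$.

Suppose that the integral tends to zero along a sequence $\mu_m$. Passing to a
subsequence, we may assume that $K_1\mu_m\to1$ almost everywhere on $B(0,c_0)$,
and that all $\mu_m$ vanish on one fixed open ball. Put
$\pi_m(dy)=\kappa(y)\mu_m(dy)$. Then
\[
\int e^{x\cdot y}\,\pi_m(dy)=e^{|x|^2/2}K_1\mu_m(x)\to e^{|x|^2/2}
\]
for almost all $x\in B(0,c_0)$. These functions of $x$ are finite and convex, so
the convergence holds throughout the open ball \cite[Theorem~10.8]{Rock70}. In
particular, the total mass of $\pi_m$ tends to one. By the continuity theorem for
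moment generating functions, $\pi_m$ converges weakly to the standard normal law.
That law charges every open ball, which contradicts the portmanteau theorem. This
proves (\ref{e:hole}).

With local or no correction, $A_h\mu=K_h\mu'$ on $W$ for a finite positive measure
$\mu'$ carried by $W$. Choose a relatively open, non-empty part of $\partial W$ on
which $\lambda\ge c$. For small $h$ it contains at least $ch^{1-d}$ points $z_i$
for which the balls $B(z_i,h)$ are disjoint. Each of these contains a ball
$B_i\subset W$ and a ball outside $W$, both of radius $c_0h$. After translation
and scaling, (\ref{e:hole}) gives
\[
\int_{B_i}(K_h\mu'(x)-\lambda(z_i))^2\,dx\ge c_1\lambda(z_i)^2h^d .
\]
By uniform continuity of $\lambda$, it follows that
$\int_{B_i}(K_h\mu'-\lambda)^2\ge ch^d$ for all $h$ below a threshold that does not
depend on $\mu$. Summing over $i$ completes the proof.

\section*{Appendix B: Proof of Theorem \ref{T:no}}

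Fix a non-constant affine function $\lambda_0\ge3$ on $W$ and an open cube $Q$
with $\overline Q\subset W$. Let ${\cal A}$ be the set of functions $\lambda_0+u$,
where $u$ is infinitely differentiable, has compact support in $Q$ and satisfies
$\sup|u|<1$. Every function in $C^q$ that agrees with $\lambda_0$ outside $Q$ is
generic, since
$\int_{\partial W}\lambda_0\,\partial_\nu\lambda_0=-\int_W|\nabla\lambda_0|^2\ne0$.
In this appendix, $C$ does not depend on the choice of $\lambda\in{\cal A}$, nor on
the quantities $S$, $T$ and $\omega$ introduced below.

{\em The bias.\/} We have $\|A_h\lambda_0-\lambda_0\|\le Ch^q$ for small $h$. For
$q=1/2$ this is Lemma~\ref{L:bias}(a). For global correction, the symmetry of
$\kappa$ gives
\[
|A_h\lambda_0(x)-\lambda_0(x)|=\frac1{w_h(x)}\Bigl|\int_{\R^d\setminus W}
\kappa_h(x-y)\,\nabla\lambda_0\cdot(y-x)\,dy\Bigr|\le Che^{-c\rho(x)^2/h^2},
\]
and (\ref{e:layer}) applies. If $u$ vanishes outside $Q$, then (\ref{e:edge}) gives
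$\|A_hu-K_hu\|\le Ce^{-c/h^2}\sup|u|$. Moreover, $\|K_hu-u\|$ is at most
$Ch\sup|\nabla u|$, and it is $O(h^2)$ for a fixed smooth $u$. Therefore every
$\lambda\in{\cal A}$ satisfies $\|A_h\lambda-\lambda\|\le Ch^q$ for all $h$ below a
threshold depending on $\lambda$.

{\em Two explanations of one pattern.\/} Divide $Q$ into
$\lceil n^{1/(d+4)}\rceil^d$ cubes of side $b=b_n$. Fix a smooth
$\phi\not\equiv0$ with $|\phi|\le1$ and compact support in $(0,1)^d$, and let
$\phi_j$ be its copy on the $j$th cube, obtained by translating and rescaling the
argument. For constants $S,T\ge1$ and signs $\omega_j=\pm1$, put
\[
\sigma=\sigma_n=Sb^q,\qquad u_{n,\omega}=\sigma\sum_j\omega_j\phi_j .
\]
Then $\|u_{n,\omega}\|=c_2\sigma$, where $c_2>0$ depends only on $Q$ and $\phi$.
For $\lambda\in{\cal A}$ and $n$ so large that $\sigma\le1$, consider
\begin{itemize}
\item[(P)] the Poisson process with intensity function $n(\lambda+u_{n,\omega})$,
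for a fixed $\omega$;
\item[(C)] the Cox process obtained from (P) by taking independent fair signs. Its
intensity function is $n\lambda$ and its range of dependence is at most $b\sqrt d$.
\end{itemize}

For $h=b/T$ or $h=Tb$, the integrated variance of $\hl_h/n$ given $\omega$ is at
most $C/(nh^d)=O(b^4)=o(\sigma^2)$. Since $|\nabla u_{n,\omega}|\le C\sigma/b$, the
bias bounds show that under (P), uniformly in $\omega$,
\[
\MISE_n(b/T)\le n^2\sigma^2\{C(S^{-1}+T^{-1})^2+o(1)\}.
\]
Under (C), the signs contribute the further integrated variance
$\sigma^2\sum_j\|A_h\phi_j\|^2$. Here $\sup|A_h\phi_j|\le C(b/h)^d$ and
$\int_W|A_h\phi_j|\le Cb^d$, so this is at most $C\sigma^2(b/h)^d$. Hence under (C),
\[
\MISE_n(Tb)\le n^2\sigma^2\{C(T^{2q}S^{-2}+T^{-d})+o(1)\}.
\]
Put $\epsilon=c_2^2/(20M)$. Choose $T$, and then $S$, so large that for every
$\lambda\in{\cal A}$ both bounds are at most $\epsilon n^2\sigma^2$ when $n$ is
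large enough.

By the triangle inequality, $\widetilde\lambda_n/n$ is at distance at least
$c_2\sigma/2$ from $\lambda$ or from $\lambda+u_{n,\omega}$. Since (C) is the mixture
of the laws (P), one of the following holds for each large $n$:
\begin{align}
\label{e:altC}
&\Prob(\|\widetilde\lambda_n/n-\lambda\|\ge c_2\sigma/2)\ge1/2
&&\text{under (C)},\\
\label{e:altP}
&\Prob(\|\widetilde\lambda_n/n-\lambda-u_{n,\omega}\|\ge c_2\sigma/2)\ge1/2
&&\text{under (P), for some }\omega .
\end{align}
If some $\lambda\in{\cal A}$ satisfies (\ref{e:altC}) for infinitely many $n$, the
processes (C) prove the theorem. (For the finitely many $n$ with $\sigma>1$, take
Poisson processes.)

{\em The remaining case.\/} Otherwise, every $\lambda\in{\cal A}$ satisfies
(\ref{e:altP}) for all large $n$. Starting from $\lambda_0$, choose $n_k$ and
$\omega^k$ recursively so that (\ref{e:altP}) and the risk bound for (P) hold with
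$\lambda=\lambda_{k-1}$, and set $\lambda_k=\lambda_{k-1}+u_{n_k,\omega^k}$. We let
$n_k$ grow so fast that
\[
\sigma_{n_1}\le1/4,\qquad \sigma_{n_{k+1}}\le\sigma_{n_k}/(2n_k),\qquad
b_{n_{k+1}}\le b_{n_k}/2 .
\]
Then $\lambda_k\in{\cal A}$, and $\lambda_k$ converges uniformly to a function
$\lambda_\infty\ge2$ with $\sup|\lambda_\infty-\lambda_k|\le\sigma_{n_k}/n_k$.

The increment between $x$ and $y$ of $u_{n_k,\omega^k}$ (if $q=1/2$), or of its
gradient (if $q=3/2$), is at most $CSb_{n_k}^{1/2}\min\{1,|x-y|/b_{n_k}\}$. The sum
over $k$ is at most $CS|x-y|^{1/2}$, so $\lambda_\infty\in C^q$.

Let $\Psi_n$ be Poisson with intensity function $n\lambda_\infty$. The oracle has a
polynomial rate, since $\MISE_n(h)\le C(n^2h+nh^{-d})$. For $n=n_k$, replacing
$\lambda_k$ by $\lambda_\infty$ changes the law of the process by at most
$\ell(W)\sigma_n\to0$ in total variation. It changes $\bias_h$, and the normalised
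target, by $O(\sigma_n/n)$. Thus, for large $k$, we have
$R_n\le2\epsilon n^2\sigma_n^2$, while
$\|\widetilde\lambda_n-n\lambda_\infty\|\ge c_2n\sigma_n/3$ with probability at least
$1/3$. As $c_2^2/9>2\epsilon M$, the proof is complete.

\section*{Appendix C: Proofs of Theorems \ref{T:oracle} and \ref{T:interior}}

In this appendix, $c$ and $C$ depend only on $W$ and $\kappa$. We use two facts
about Lipschitz domains. First, extension by zero is bounded from $H^{1/4}(W)$ to
$H^{1/4}(\R^d)$ \cite[Corollary~1.4.4.5]{Gris85}. Secondly,
\begin{equation}
\label{e:interp}
\|\eta\|_{1/4}\le C\,\|\eta\|^{1-1/(4s)}\,\|\eta\|_s^{1/(4s)},\qquad 1/2\le s\le3 .
\end{equation}
Indeed, Stein's extension operator \cite[Chapter~VI]{Stei70} is bounded from
$H^s(W)$ to $H^s(\R^d)$ for $s=0$ and $s=3$, hence by interpolation uniformly for
$0\le s\le3$. On $\R^d$, (\ref{e:interp}) is H\"older's inequality.

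The characteristic function $\chi$ of $\kappa$ satisfies
$|1-\chi(\xi)|\le C\min\{1,|\xi|^2\}$. By Plancherel's theorem,
\begin{equation}
\label{e:approx}
\|(I-K_h)u\|_{L^2(\R^d)}\le Ch^s\|u\|_{H^s(\R^d)},\qquad0\le s\le2 .
\end{equation}

The next lemma makes precise the claim that the smooth part of the error hardly
depends on the bandwidth.

\begin{lemma}
\label{L:compare}
Let $\mu$ be a probability measure on $W$ and write $p_h=A_h\mu$. Let
$\bar f\in L^2(\R^d)$ have restriction $f$ to $W$, let $\eta\in H^{1/4}(W)$, and let
$0<h,k\le H\le a\le1$. Put $U=(K_h-K_k)\bar f$. Then
\begin{align*}
|\langle p_h-p_k-U,\eta\rangle|\le{}&
Ca^{1/4}\|\eta\|_{1/4}\bigl(\|p_h-f\|+\|p_k-f\|+\|U\|\bigr)\\
&+C\tau\bigl(1+\|\bar f\|_{L^2(\R^d)}\bigr)\|\eta\| ,
\end{align*}
where $\tau=a^{-d}\exp(-ca^2/H^2)$.
\end{lemma}

\noindent{\em Proof.\/}
Extend $\eta$ by zero and put $\psi=\eta\,1_{W_{2a}}$. If $x\in W\setminus W_{2a}$,
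the exterior balls show that $x+y\notin W$ for at least a fixed fraction of the
$y\in B(0,3a)$. Together with Plancherel's theorem, this gives
\begin{equation}
\label{e:strip}
\|\eta-\psi\|^2\le Ca^{-d}\int_{B(0,3a)}\|\eta(\cdot+y)-\eta\|^2_{L^2(\R^d)}\,dy
\le Ca^{1/2}\|\eta\|_{1/4}^2 .
\end{equation}
Since $I-K_k$ has norm at most two, (\ref{e:approx}) and (\ref{e:strip}) imply
\begin{equation}
\label{e:psi}
\|(I-K_k)\psi\|_{L^2(\R^d)}\le\min\bigl\{Ca^{1/4}\|\eta\|_{1/4},\,2\|\eta\|\bigr\},
\end{equation}
and likewise with $h$ in place of $k$.

By (\ref{e:strip}), replacing $\eta$ by $\psi$ in
$\langle p_h-p_k-U,\eta\rangle$ costs at most the first term of the asserted bound.
By (\ref{e:edge}), $|p_h-K_h\mu|\le C\tau$ on $W_a$, and likewise for $k$. So it
remains to bound $\int\psi\,(K_h\mu-K_k\mu-U)$.

Put $v_h=K_h\mu-\bar f$ and $v_k=K_k\mu-\bar f$. Convolutions commute, and therefore
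\[
K_h\mu-K_k\mu-U=(I-K_k)v_h-(I-K_h)v_k .
\]
The two terms are treated alike. As $\kappa$ is symmetric, the first contributes
$\int_{\R^d}v_h\,(I-K_k)\psi$. On $W_a$ we have $|v_h|\le|p_h-f|+C\tau$. By
(\ref{e:psi}), the integral over $W_a$ is thus bounded in modulus by
\[
Ca^{1/4}\|\eta\|_{1/4}\|p_h-f\|+C\tau\|\eta\| .
\]
Points outside $W_a$ are at distance at least $a$ from $W_{2a}$. There,
$(I-K_k)\psi$ is minus the convolution of $\psi$ with
$\kappa_k(x)1\{|x|\ge a\}$, a function whose supremum and integral are at most
$C\tau$. So on $\R^d\setminus W_a$ both the supremum and the $L^2$ norm of
$(I-K_k)\psi$ are at most $C\tau\|\eta\|$. Since $K_h\mu$ is a probability density,
the integral over this set is bounded by
$C\tau(1+\|\bar f\|_{L^2(\R^d)})\|\eta\|$. \hfill$\square$

\subsection*{Proof of Theorem \ref{T:oracle}}

Divide $\Psi$ and $f$ by $N$, so that $\mu=\Psi/N$, $p_h=\hl_h/N$ and
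$\|f\|_s\le L$. Here and below,
\[
s=q+\frac1L\le2,\qquad t=q+\frac1{2L}\le\frac74,\qquad
\theta=L\delta^{1/(60L)} .
\]
We shall take $C_0\ge1$. Then $\theta\le1$, and in particular $\delta<1/e$. Put
$D^2=\|p_{\hh}-f\|^2+\hh^{2t}$. We must bound $D$, and may assume that
$D\ge\delta$.

Let $\widehat f$ be the point of the convex set $\{u:\|u\|_s\le L\}$ that is nearest
to $p_{\hh}$ in $L^2(W)$, and put $\eta=\widehat f-f$. The nearest point map is
non-expansive and fixes $f$. Hence
\[
\|\eta\|\le D,\qquad\|\eta\|_s\le2L .
\]

The inequality $F_L(\hh)\le F_L(h)$ has two consequences. Using $f$ as a candidate in
the minimum that defines $F_L(h)$ gives $\hh^{2t}\le\delta^2$. So both $h$ and $\hh$
are at most $H=\delta^{1/t}$. Using $\widehat f$ instead gives
$\|p_{\hh}-\widehat f\|^2+\hh^{2t}\le\|p_h-\widehat f\|^2+h^{2t}$. On expanding the
squares, this becomes
\begin{equation}
\label{e:basic}
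D^2\le\delta^2+2\langle p_{\hh}-p_h,\eta\rangle .
\end{equation}

Apply Lemma~\ref{L:compare} to $\hh$ and $h$, with $a=H\log(1/\delta)$ and with an
extension $\bar f$ of minimal $H^s$ norm. Note that $\delta^2\le H\le a\le1$, because
$1/2\le t\le2$. Since $1/t-1/s=1/(2Lts)\ge1/(7L)$ and
$\log(1/\delta)\le14L\,\delta^{-1/(14L)}$, inequality (\ref{e:interp}) yields
\[
a^{1/4}\|\eta\|_{1/4}\le Ca^{1/4}D\Bigl(\frac L\delta\Bigr)^{1/(4s)}
\le CDL^{1/2}\bigl(\delta^{1/t-1/s}\log(1/\delta)\bigr)^{1/4}\le C\theta D .
\]
By (\ref{e:approx}),
\[
\|U\|\le CLH^s=CL\,\delta^{1+1/(2Lt)}\le C\theta\delta .
\]
Finally, $\tau\le\delta^{-2d}\exp(-c\log^2\delta)\le C\delta^2$, so
$\tau(1+L)\le C\theta\delta$.

Both $\|p_{\hh}-f\|$ and $\|p_h-f\|$ are at most $D$. The lemma and the bound
$|\langle U,\eta\rangle|\le\|U\|D$ therefore give
$2|\langle p_{\hh}-p_h,\eta\rangle|\le C_1\theta D^2$, for a constant $C_1$ depending
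only on $W$ and $\kappa$. Take $C_0=\max\{1,2C_1\}$. Then (\ref{e:basic}) gives
$D^2\le\delta^2/(1-\varepsilon/2)\le(1+\varepsilon)\delta^2$, as required.

\subsection*{Proof of Theorem \ref{T:interior}}

Divide by $N$ as before, and put $s=2+1/L$,
\[
\zeta=\|P\mu-Pf\|,\qquad f^*=P\mu+(I-P)f,\qquad
\delta=\|p_h-f\|+h^2/L+\zeta .
\]
Let $D=\|p_{h^*}-f^*\|+\zeta$. Since $\|f^*-f\|=\zeta$, we have
$\|p_{h^*}-f\|\le D$. It suffices to show that $D\le(1+1/L)(\delta+\zeta)$, and we
may assume that $D\ge\delta$.

Let $\widehat f$ be the point nearest to $p_{h^*}$ in the compact convex set
$\{P\mu+(I-P)u:\|u\|_s\le L\}$, which contains $f^*$. Put $\eta=\widehat f-f^*$. Then
$\|\eta\|\le D$ and $P\eta=0$. Since $P$ maps onto a finite-dimensional space of
polynomials, $\|\eta\|_s$ is bounded in terms of $J$, $L$ and $W$. As in the previous
proof, both $h$ and $h^*$ are at most $H=(L\delta)^{1/2}$, and
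\begin{equation}
\label{e:basic2}
(D-\zeta)^2\le\delta^2+2\langle p_{h^*}-p_h,\eta\rangle .
\end{equation}

Apply Lemma~\ref{L:compare} with $a=H\log(1/\delta)$ and a minimal extension
$\bar f$. Below, $o(1)$ refers to $\delta\to0$ with $J$ and $L$ fixed, and is uniform
in $\mu$, $f$ and $h$. Since $1/2>1/s$, (\ref{e:interp}) gives
$a^{1/4}\|\eta\|_{1/4}=o(1)D$. Also $\|U\|\le CLH^2=CL^2\delta$ and
$\tau\le C\delta^2$. Hence
\[
\langle p_{h^*}-p_h,\eta\rangle=\langle U,\eta\rangle+o(1)D^2 .
\]

Let $m_2=\int x_1^2\,\kappa(x)\,dx$. Then $|\chi(\xi)-1+m_2|\xi|^2/2|\le C|\xi|^s$. So
$U$ differs from $m_2\{(h^*)^2-h^2\}\Delta f/2$ by a function of norm at most
$CLH^s=o(1)\delta$. Since $P\eta=0$, we obtain
\[
|\langle U,\eta\rangle|\le\{CL\vartheta_J+o(1)\}D^2,\qquad
\vartheta_J=\sup_{\|u\|_s\le L}\|(I-P)\Delta u\| .
\]
The functions $\Delta u$ in the supremum are bounded in $H^{1/L}(W)$, hence form a
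relatively compact subset of $L^2(W)$. Polynomials are dense, so $\vartheta_J\to0$ as
$J\to\infty$.

We can therefore choose $J$, and then $\delta_L$, so that
$2|\langle p_{h^*}-p_h,\eta\rangle|\le D^2/(L+1)^2$ whenever $\delta\le\delta_L$.
Then (\ref{e:basic2}) gives $D-\zeta\le\delta+D/(L+1)$, which is the desired bound.

\section*{Appendix D: Proof of Theorem \ref{T:main}}

Constants may now depend on $\lambda$, and $n$ is taken large. For
$r_n\le\gamma\le\gamma_0$, where $\gamma_0$ is a small constant, let
\[
\Omega_n(\gamma)=\{\ISE_n(h_n)\le\gamma n^2\}.
\]
By Markov's inequality, its complement has probability at most $2r_n/\gamma$. On
$\Omega_n(\gamma)$, the integral of $\hl_{h_n}/n$ differs from $\int_W\lambda>0$ by at
most $(\gamma\ell(W))^{1/2}$. If $\gamma_0$ is small enough, (\ref{e:mass}) then gives
$cn\le N\le Cn$.

Fix $s_0\in(q,\beta)$. Since $\|\lambda\|_{s_0}<\infty$, there is an $L_0$ such that on
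$\Omega_n(\gamma)$,
\[
\|n\lambda\|_{q+1/L}\le n\|\lambda\|_{s_0}\le LN\qquad\text{for all }L\ge L_0 .
\]
So Theorem~\ref{T:oracle} is available with $f=n\lambda$.

(a) Lemma~\ref{L:bias}(a) gives $h_n^{2q}\le Cr_n\le C\gamma$. On $\Omega_n(\gamma)$,
the choice $h=h_n$ in Theorem~\ref{T:oracle} therefore has $\delta^2\le C\gamma$ and
$N^2h_n^{2q+1/L}\le C\gamma^{1/(3L)}R_n$. Consequently, on this event,
\begin{equation}
\label{e:final}
\ISE_n(\hh)\le(1+\epsilon)\,\ISE_n(h_n)+\epsilon R_n,\qquad
\epsilon=CL\gamma^{1/(120L)},
\end{equation}
provided that $L\ge L_0$ and $\epsilon\le1$.

Take $\gamma=r_n^{1/2}$ and $\Omega_n=\Omega_n(\gamma)$, so that
$\Prob(\Omega_n)\to1$. In case (ii), clearly $\epsilon\to0$. In case (i),
$L/\log\log n\to1$ uniformly on $\Omega_n$. Hence eventually $L\ge L_0$ and
\[
\epsilon\le C\log\log n\,\exp(-c\log n/\log\log n)\to0 .
\]

(b) Work on $\Omega_n$, with $\gamma=r_n^{1/2}$, and let $h$ minimise $\ISE_n$ over
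$(0,h_0]$. Lemma~\ref{L:bias}(b), applied to $\Psi_n/n$, gives
$cn^2h\le\ISE_n(h)\le\gamma n^2$. Since $q=1/2$, it follows that
$\delta^2\le C\gamma$ and
\[
N^2h^{2q+1/L}\le C\gamma^{1/L}\,\ISE_n(h).
\]
Theorem~\ref{T:oracle} now yields
$\ISE_n(\hh)\le(1+CL\gamma^{1/(120L)})\,\ISE_n(h)$, and the factor tends to one as in
(a). Moreover, $\hh^{2q+1/L}\le\delta^2\to0$. So eventually $\hh\le h_0$ on
$\Omega_n$, and the ratio is at least one.

(c) Taking $f=0$ in (\ref{e:F}) and using (\ref{e:mass}), we find for every pattern
that
\[
\|\hl_{\hh}\|\le LN+F_L(h_n)^{1/2}\le(L+1)N+\|\hl_{h_n}\|\le CL\|\hl_{h_n}\| .
\]
Hence $\ISE_n(\hh)\le CL^2(\ISE_n(h_n)+n^2)$. Outside $\Omega_n(\gamma)$, this is at
most $CL^2\gamma^{-1}\ISE_n(h_n)$. Now fix $\gamma$ so small that $\epsilon\le1$ in
(\ref{e:final}). Then
\[
\frac{\E\,\ISE_n(\hh)}{R_n}\le1+2\epsilon+o(1)+\frac{CL^2}{\gamma}\,
\E\Bigl[\frac{\ISE_n(h_n)}{R_n}\,1_{\Omega_n(\gamma)^c}\Bigr].
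\]
The last expectation is bounded, which proves the first claim. Under uniform
integrability it tends to zero, because $\Prob(\Omega_n(\gamma)^c)\to0$. Letting
$n\to\infty$ and then $\gamma\to0$ proves the second claim.

\begin{thebibliography}{99}

\bibitem{Bart64} M.S. Bartlett. The spectral analysis of two-dimensional point
processes. {\em Biometrika\/} 51, 299--311, 1964.

\bibitem{BrooMarr91} M.M. Brooks and J.S. Marron. Asymptotic optimality of the
least-squares cross-validation bandwidth for kernel estimates of intensity functions.
{\em Stochastic Process.\ Appl.\/} 38, 157--165, 1991.

\bibitem{ClinHart91} D.B.H. Cline and J.D. Hart. Kernel estimation of densities with
discontinuities or discontinuous derivatives. {\em Statistics\/} 22, 69--84, 1991.

\bibitem{CvL} O. Cronie and M.N.M. van Lieshout. Bandwidth selection for kernel
estimators of the spatial intensity function. arXiv:1611.10221, 2016. See also: A
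non-model-based approach to bandwidth selection for kernel estimators of spatial
intensity functions. {\em Biometrika\/} 105, 455--462, 2018.

\bibitem{CMB24} O. Cronie, M. Moradi and C.A.N. Biscio. A cross-validation-based
statistical theory for point processes. {\em Biometrika\/} 111, 625--641, 2024.

\bibitem{DeBr18} K. De Brabanter, F. Cao, I. Gijbels and J. Opsomer. Local polynomial
regression with correlated errors in random design and unknown correlation structure.
{\em Biometrika\/} 105, 681--690, 2018.

\bibitem{Digg85} P.J. Diggle. A kernel method for smoothing point process data.
{\em Appl.\ Statist.\/} 34, 138--147, 1985.

\bibitem{GoldLeps11} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel
density estimation: oracle inequalities and adaptive minimax optimality.
{\em Ann.\ Statist.\/} 39, 1608--1632, 2011.

\bibitem{Gris85} P. Grisvard. {\em Elliptic Problems in Nonsmooth Domains}. Pitman,
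1985.

\bibitem{HLP95} P. Hall, S.N. Lahiri and J. Polzehl. On bandwidth choice in
nonparametric regression with both short- and long-range dependent errors.
{\em Ann.\ Statist.\/} 23, 1921--1936, 1995.

\bibitem{HMP92} P. Hall, J.S. Marron and B.U. Park. Smoothed cross-validation.
{\em Probab.\ Theory Related Fields\/} 92, 1--20, 1992.

\bibitem{HartVieu90} J.D. Hart and P. Vieu. Data-driven bandwidth choice for density
estimation based on dependent data. {\em Ann.\ Statist.\/} 18, 873--890, 1990.

\bibitem{Lies12} M.N.M. van Lieshout. On estimation of the intensity function of a
point process. {\em Methodol.\ Comput.\ Appl.\ Probab.\/} 14, 567--578, 2012.

\bibitem{Lies20} M.N.M. van Lieshout. Infill asymptotics and bandwidth selection for
kernel estimators of spatial intensity functions.
{\em Methodol.\ Comput.\ Appl.\ Probab.\/} 22, 995--1008, 2020.

\bibitem{Lies24} M.N.M. van Lieshout. Non-parametric adaptive bandwidth selection for
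kernel estimators of spatial intensity functions.
{\em Ann.\ Inst.\ Statist.\ Math.\/} 76, 313--331, 2024.

\bibitem{Load99} C. Loader. {\em Local Regression and Likelihood}. Springer, 1999.

\bibitem{Rock70} R.T. Rockafellar. {\em Convex Analysis}. Princeton University Press,
1970.

\bibitem{Stei70} E.M. Stein. {\em Singular Integrals and Differentiability Properties
of Functions}. Princeton University Press, 1970.

\bibitem{Ston84} C.J. Stone. An asymptotically optimal window selection rule for kernel
density estimates. {\em Ann.\ Statist.\/} 12, 1285--1297, 1984.

\end{thebibliography}

\end{document}
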